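\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\RR}{\mathbb R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\PV}{\mathrm{P.V.}}
\newcommand{\pat}{\partial_t}
\newcommand{\pax}{\partial_x}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\title{The confined Muskat problem: sharp slope thresholds with and without boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two fluids with equal viscosities fill the porous strip $\RR\times(-l,l)$, the denser one below. We prove that the maximal slope of their interface decreases whenever it is at most $\sqrt3$, regardless of the amplitude, and that $\sqrt3$ is optimal. An $H^3$ interface with slope at most $\sqrt3$ is smooth for all positive times if it does not touch the walls, and becomes singular in finite time if it does. With infinite depth the threshold is $2.984\ldots$, and every $H^3$ interface with a smaller slope gives a global smooth solution.
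\end{abstract}

\section{Introduction}\label{sec0}

This paper concerns the slope of the interface between two incompressible fluids in a layer of porous material, the strip $S=\RR\times(-l,l)$. With unit viscosity, permeability and gravity, the velocity, the pressure and the density satisfy
$$
v=-\nabla p-\rho e_2,\qquad \nabla\cdot v=0,\qquad \pat\rho+v\cdot\nabla\rho=0,
$$
and $v\cdot e_2=0$ on the walls. The density equals $\rho^1$ above the graph of a function $f(x,t)$ and $\rho^2>\rho^1$ below it. A change of scale that preserves slopes allows us to take $2l=\pi$ and $\rho^2-\rho^1=2\pi$. The contour equation, derived by C\'ordoba, Granero-Belinch\'on and Orive \cite{CGO}, then reads
\begin{equation}\label{conf}
\pat f=\frac12\PV\int_\RR\left[\frac{(\pax f(x)-\pax f(x-\eta))\sinh\eta}{\cosh\eta-\cos(f(x)-f(x-\eta))}
+\frac{(\pax f(x)+\pax f(x-\eta))\sinh\eta}{\cosh\eta+\cos(f(x)+f(x-\eta))}\right]d\eta .
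\end{equation}
The influence of the walls is measured by the amplitude parameter $\mathcal A=\|f_0\|_{L^\infty}/l$. When $\mathcal A=1$ the interface touches a wall. The limit of infinite depth is the \emph{deep water regime},
\begin{equation}\label{deep}
\pat f=\PV\int_\RR\frac{(\pax f(x)-\pax f(x-\eta))\,\eta}{\eta^2+(f(x)-f(x-\eta))^2}\,d\eta .
\end{equation}

For \eqref{deep}, the slope obeys a maximum principle if $\|\pax f_0\|_{L^\infty}\le1$ (see \cite{CG09}), and there are global Lipschitz solutions if $\|\pax f_0\|_{L^\infty}<1$ (see \cite{CCGS}). Cameron \cite{Cam} obtained global classical solutions under the condition
\begin{equation}\label{cameron}
(\sup\pax f_0)\,(\sup(-\pax f_0))<1,
\end{equation}
which makes the kernel in the equation for $\pax f$ positive. A localized form of \eqref{cameron} gives local existence \cite{XCCHN}. Large slopes are allowed in global results for monotone data \cite{DLL} and for data that are small in $\dot H^{3/2}$ \cite{CL,AN}. Some restriction is necessary, since steep graphs can turn over \cite{CCFGL}.

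Less is known when there are walls. The maximum principle for the slope in \cite[Theorem 7]{CGO} requires
$$
\|\pax f_0\|_{L^\infty}\le 1,\qquad \tan\|f_0\|_{L^\infty}<\tanh(1/2)\,\|\pax f_0\|_{L^\infty},
$$
and a third smallness condition. In particular it needs $\mathcal A<0.28$. Global Lipschitz solutions under related conditions on amplitude and slope were constructed in \cite{GB}, and small $H^2$ data are treated in \cite{CGS}. Zlato\v s \cite{Z1} proved local well-posedness for $\mathcal A=1$. On the half-plane he also proved a maximum principle for slopes up to $3/10$, with no condition on the amplitude, and used it to show that interfaces touching the bottom become singular \cite{Z2}.

Our main result removes every condition on the amplitude in the strip and identifies the optimal slope. For all $f_0\in H^3(\RR)$ with $\mathcal A\le1$ we show that
\begin{equation}\label{main}
\|\pax f_0\|_{L^\infty}\le\sqrt3\quad\Longrightarrow\quad
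\|\pax f(t)\|_{L^\infty}\le\frac{\|\pax f_0\|_{L^\infty}}{\sqrt{1+\frac23\|\pax f_0\|_{L^\infty}^2\,t}}
\end{equation}
(Theorem \ref{tstrip}). For every $M>\sqrt3$ there is a smooth datum of slope $M$ whose slope grows (Theorem \ref{tsharp}). Among the data in \eqref{main}, \emph{the solution is global if and only if it does not touch the walls} (Theorem \ref{tglobal}).

The constant $1$ is not the true threshold in deep water either. Let
\begin{equation}\label{Minf}
M_\infty=2.984\ldots\quad\text{be the largest root of}\quad 17M^6-141M^4-93M^2+1=0 .
\end{equation}
For \eqref{deep} we prove the maximum principle and global regularity when $\|\pax f_0\|_{L^\infty}<M_\infty$, and we show that the maximum principle fails above $M_\infty$ (Theorem \ref{tdeep}). The full statement covers all $H^3$ data satisfying \eqref{cameron}, and also, for instance, all those with $-1\le\pax f_0\le9$. Thus the walls lower the threshold from $2.984\ldots$ to $\sqrt3$.

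In Section \ref{sec1} we write the equation for $\pax f$ in complex form. Section \ref{sec2} contains a criterion for global existence, valid in both regimes, in a range of slopes where the kernel changes sign. Its proof follows a modulus of continuity in time, as in \cite{KNV,Cam}. The use of a H\"older modulus with a small exponent comes from the method of Ishii and Lions \cite{IL}; see \cite{BCI} for nonlocal equations. The new ingredient is an identity that replaces the positivity of the kernel. The thresholds are found in Section \ref{sec3}. In the strip, the key observation is that the interface and its mirror image have opposite slopes, so that after an integration by parts a single trigonometric inequality controls both.

\begin{rem}
We write $u=\pax f$, $\delta_\eta g(x)=g(x+\eta)-g(x)$, and $[g]_\gamma$ for the H\"older seminorm of exponent $\gamma$. The upper right Dini derivative in time is $D^+$. The variable $t$ is often omitted. Both equations are invariant under $f\mapsto-f$ and $x\mapsto-x$.
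\end{rem}

\section{The equation for the slope}\label{sec1}

Throughout, $f_0\in H^3(\RR)$ and $[0,T^*)$ is the maximal interval of existence. We use the following local theory.
\begin{itemize}
\item[(a)] For \eqref{conf} with $\|f_0\|_{L^\infty}<\pi/2$, and for \eqref{deep}, there is a unique solution $f\in C([0,T^*);H^3)$. It is analytic for $t>0$, with $f\in C^1((0,T^*);H^k)$ for every $k$. It satisfies $\|f(t)\|_{L^\infty}\le\|f_0\|_{L^\infty}$, and $\|f(t)\|_{H^3}$ is unbounded if $T^*<\infty$. See \cite[Theorems 1, 2 and 5]{CGO} for \eqref{conf}, and \cite{CG07,CG09} and \cite[Theorems 1.1 and 1.3]{Mat} for \eqref{deep}.
\item[(b)] For \eqref{conf} with $\|f_0\|_{L^\infty}=\pi/2$ there is a unique classical solution with $f\in L^\infty(0,T;H^3)$ and $\pat f\in L^\infty(0,T;W^{1,\infty})$ for all $T<T^*$. It satisfies $\|f(t)\|_{L^\infty}=\pi/2$ for all $t<T^*$. If $T^*<\infty$, then $\int_0^{T^*}\|\pax f\|_{C^{1,\gamma}}^4dt=\infty$ for every $\gamma\in(0,1]$. See \cite[Theorems 1.1--1.3]{Z1}.
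\end{itemize}
In all cases the potential energy does not increase:
\begin{equation}\label{L2}
\|f(t)\|_{L^2}\le\|f_0\|_{L^2}.
\end{equation}
For \eqref{deep} this is in \cite{CCGS}. In the strip, the stream function $\Psi\in H_0^1(S)$ satisfies $\pat f=\frac{d}{dx}\Psi(x,f(x))$ and
$$
\int_S\nabla\Psi\cdot\nabla\varphi=2\pi\int_\RR u(x)\varphi(x,f(x))\,dx\qquad\text{for all }\varphi\in H^1_0(S).
$$
The trace of $\Psi$ on the graph is in $L^2$, so an integration by parts gives $\frac{d}{dt}\|f\|_{L^2}^2=-\frac1\pi\|\nabla\Psi\|_{L^2(S)}^2$.

Let $f_1=f$, and let $f_2=-\pi-f$ be its mirror image in the lower wall. For fixed $x$, put
$$
\tau=1+iu(x),\qquad \zeta_j=\eta+i\big(f_j(x+\eta)-f(x)\big),\qquad
\Xi(\zeta)=\frac12\coth\frac\zeta2,\qquad K(\zeta)=-\Xi'(\zeta)=\frac1{4\sinh^2(\zeta/2)} .
$$
The next formulas are a complex form of identities used in \cite[Section 4.1]{CGO}.

\begin{prop}\label{pslope}
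Let $f$ solve \eqref{conf}. Wherever $|f(x)|<\pi/2$,
\begin{align}
\pat f&=-2f-\sum_{j=1}^2\PV\int_\RR\im[\tau\,\Xi(\zeta_j)]\,d\eta,\label{eqf}\\
\pat u&=-4u-\pax u\sum_{j=1}^2\PV\int_\RR\re\Xi(\zeta_j)\,d\eta-\sum_{j=1}^2\PV\int_\RR\im[\tau^2K(\zeta_j)]\,d\eta.\label{equ}
\end{align}
\end{prop}

\begin{proof}
Since $2\re\Xi(\eta+i\delta)=\sinh\eta/(\cosh\eta-\cos\delta)$, the right-hand side of \eqref{conf} is the sum over $j$ of the principal value integrals of
$$
\big(f_j'(x+\eta)-u(x)\big)\re\Xi(\zeta_j)=\im[\Xi(\zeta_j)\,\partial_\eta\zeta_j]-\im[\tau\,\Xi(\zeta_j)].
$$
Let $\delta_j=\im\zeta_j$, so that $|\delta_1|<\pi$ and $-2\pi<\delta_2<0$. For $j=1,2$ respectively, the first term on the right is the $\eta$-derivative of
$$
\arctan\frac{\tan(\delta_1/2)}{\tanh(\eta/2)}\qquad\text{and}\qquad-\arctan\big(\cot(\delta_2/2)\tanh(\eta/2)\big).
$$
Both functions are continuous at $\eta=0$ and tend to $\mp f(x)/2$ as $\eta\to\pm\infty$. This proves \eqref{eqf}.

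Next, truncate the integrals in \eqref{eqf} to $\epsilon<|y-x|<R$, where $y=x+\eta$, and differentiate in $x$ with $y$ fixed. Then $\pax\zeta_j=-\tau$ and $\pax\tau=i\pax u$, which produces the integrals in \eqref{equ}. The integrand $-\im[\tau\,\Xi(\zeta_j)]$ is continuous at $y=x$, so the boundary terms at $|y-x|=\epsilon$ cancel in the limit. It tends to $\mp u(x)/2$ as $y\to\pm\infty$, so those at $|y-x|=R$ contribute $-u(x)$ for each $j$. The limits are locally uniform in $x$ because $f\in C^{2,1/2}$.
\end{proof}

In deep water only $j=1$ appears, $\Xi(\zeta)$ becomes $1/\zeta$, and the local terms are absent. Set
$$
\mu=\mu(x,\eta)=\frac{\delta_\eta f(x)}{\eta}=\int_0^1u(x+\sigma\eta)\,d\sigma,\qquad
F(P,\mu)=\frac{2(1+P\mu)(P-\mu)}{(1+\mu^2)^2}.
$$
The right-hand side of \eqref{deep} is $\mathcal N[f]=\PV\int\pax\arctan\mu\,d\eta=-\PV\int\im(\tau/\zeta_1)\,d\eta$, and
\begin{equation}\label{bQ}
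\pax\mathcal N[f]=-b\,\pax u-Q,\qquad b(x)=\PV\int_\RR\frac{d\eta}{\eta(1+\mu^2)},\qquad Q(x)=\PV\int_\RR\frac{F(u(x),\mu)}{\eta^2}\,d\eta
\end{equation}
(compare \cite[Section 3]{Cam}). If $\|f\|_{L^\infty}\le a<\pi/2$, then \eqref{eqf} becomes
\begin{equation}\label{split}
\pat f=\mathcal N[f]-2f-\im(\tau Z),\qquad Z(x)=\PV\int_\RR\Big[\Xi(\zeta_1)-\frac1{\zeta_1}+\Xi(\zeta_2)\Big]d\eta .
\end{equation}
The integrand of $Z$ has the form $\Gamma(\eta,f(x),f(x+\eta))$, where $\Gamma$ is smooth on $\RR\times[-a,a]^2$ and $\Gamma(\cdot,0,0)$ is odd. Every derivative of $\Gamma$ in its last two variables is $O((1+\eta^2)^{-1})$. Subtracting $\Gamma(\eta,0,0)$, and using Minkowski's inequality and Moser's estimate for compositions, we get
\begin{equation}\label{Z}
\|Z\|_{W^{1,\infty}}\le C(a)(1+\|u\|_{L^\infty}),\qquad\|Z\|_{H^3}\le C(a)\|f\|_{H^3}.
\end{equation}

Finally, suppose that $m(t)=\max_xu(x,t)>0$. The maximizers form a compact set. In the strip $|f|<\pi/2$ on this set, because $u=0$ at points of contact. By \eqref{equ} or \eqref{bQ}, $\pat u$ is continuous near it. As $u$ is uniformly continuous in time and vanishes at infinity,
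\begin{equation}\label{dini}
D^+m(t)\le\max\{\pat u(x,t):\ u(x,t)=m(t)\}.
\end{equation}

\section{Results common to the two regimes}\label{sec2}

In this section we show that suitable bounds on the slope imply global existence, both in deep water and in the strip away from the walls.

\subsection{Ellipticity beyond slope one}\label{sec2.1}

The factor $1+P\mu$ in $F$ changes sign when \eqref{cameron} is violated. However, $\mu$ is an average of the slope, so it cannot reach the bad range without first crossing the good one at a limited speed. This is quantified by the cubic
$$
H(P,N,\mu)=2(1+P\mu)(N+\mu)+(P-\mu)(1+\mu^2).
$$

\begin{defi}
A pair $(M_+,M_-)$ of positive numbers is \emph{admissible} if $H(M_+,M_-,\cdot)>0$ on $[-M_-,M_+]$ and $H(M_-,M_+,\cdot)>0$ on $[-M_+,M_-]$.
\end{defi}

Every pair with $M_+M_-\le1$ is admissible, because then $1+P\mu\ge0$ in both conditions. For other pairs we use
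$$
H(P,N,P-r)=r^3-(1+3P^2+2PN)\,r+2(P+N)(1+P^2).
$$
The minimum over $r\ge0$ is attained at $r_0=((1+3P^2+2PN)/3)^{1/2}$, and it has the sign of
$$
27(P+N)^2(1+P^2)^2-(1+3P^2+2PN)^3 .
$$
This is positive for $(P,N)=(9,1)$ and $(1,9)$, so $(9,1)$ is admissible. For $P=N=M\ge1$ it is the negative of the polynomial in \eqref{Minf}, whose only root in $[1,\infty)$ is $M_\infty$, and $r_0<2M$. Hence $(M,M)$ is admissible exactly when $M<M_\infty$. If $M>M_\infty$, then $H(M,M,\cdot)$ takes negative values in $(-M,M)$.

\begin{lem}\label{lell}
Let $q\in L^\infty(0,\infty)$ satisfy $q(\eta)=P+O(\eta^{3/2})$ as $\eta\to0$, and let $\nu(\eta)=\frac1\eta\int_0^\eta q$.
\begin{itemize}
\item[(i)] If $\inf(N+\nu)>0$, then
$$
\int_0^\infty\frac{F(P,\nu)}{\eta^2}\,d\eta=\int_0^\infty\frac{(N+q)(P-\nu)\,H(P,N,\nu)}{(N+\nu)^2(1+\nu^2)^2}\,\frac{d\eta}{\eta^2}.
$$
\item[(ii)] For each admissible pair there are $\epsilon_0,\lambda>0$ such that, if $-M_--\epsilon_0\le q\le P\le M_+$, then
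$$
\int_0^\infty\frac{F(P,\nu)}{\eta^2}\,d\eta\ge\lambda\int_0^\infty\frac{P-\nu}{\eta^2}\,d\eta .
$$
\end{itemize}
\end{lem}

\begin{proof}
Let $\Phi(\nu)=-(P-\nu)^2/((1+\nu^2)(N+\nu))$. Differentiating $(N+\nu)\Phi$ gives $(N+\nu)\Phi'+\Phi=F(P,\nu)$, and therefore
$$
\Phi'(\nu)=\frac{(P-\nu)H(P,N,\nu)}{(N+\nu)^2(1+\nu^2)^2}.
$$
Since $\eta\,\partial_\eta\nu=q-\nu$, we have
$$
\frac{F(P,\nu)}{\eta^2}+\partial_\eta\Big(\frac{\Phi(\nu)}{\eta}\Big)=\frac{F+(q-\nu)\Phi'-\Phi}{\eta^2}=\frac{(N+q)\Phi'}{\eta^2}.
$$
The function $\Phi(\nu)/\eta$ vanishes at $0$ and at $\infty$, so (i) follows.

For (ii), take $N=M_-+2\epsilon_0$, with $\epsilon_0$ so small that $H(M_+,N,\cdot)>0$ on $[-N,M_+]$. Then $N+q\ge\epsilon_0$ and $N+\nu\ge\epsilon_0$. Since $H$ is affine in $P$ and $\nu\le P\le M_+$,
$$
H(P,N,\nu)\ge\min\{2(1+\nu^2)(N+\nu),\ H(M_+,N,\nu)\}.
$$
The right-hand side has a positive lower bound, and (ii) follows from (i).
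\end{proof}

\subsection{A criterion for global existence}\label{sec2.2}

\begin{thm}\label{treg}
Let $f$ solve \eqref{deep}, or \eqref{conf} with $\|f_0\|_{L^\infty}<\pi/2$. Suppose that $-M_-\le\pax f\le M_+$ on $\RR\times[0,T^*)$ for an admissible pair. Then $T^*=\infty$.
\end{thm}

\begin{proof}
Fix $t_0\in(0,T^*)$. We first bound H\"older norms of $u$ on $[t_0,T^*)$, and then the $H^3$ norm of $f$.

Let $0<\gamma<1$ and $A>[u(t_0)]_\gamma$. The quotient $(u(x)-u(y))/|x-y|^\gamma$ vanishes on the diagonal and at infinity, locally uniformly in $t\ge t_0$. If $[u]_\gamma$ reaches the value $A$, then at the first such time there are points $x\ne y$ with
$$
u(x)-u(y)=A|x-y|^\gamma,\qquad\pat u(x)\ge\pat u(y).
$$
Replacing $f$ by $-f(-\,\cdot)$ if necessary, we may assume $\xi=x-y>0$. Put
$$
\omega=A\xi^\gamma,\qquad\kappa=\gamma\omega/\xi,\qquad P=u(x).
$$
Then $\omega\le M_++M_-$, so $\xi\to0$ and $\omega/\xi=A\xi^{\gamma-1}\to\infty$ as $A\to\infty$. Moreover, $\pax u(x)=\pax u(y)=\kappa$, and
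\begin{equation}\label{touch}
u(x+\eta)-P\le\omega\big(|1+\eta/\xi|^\gamma-1\big)\qquad\text{for all }\eta.
\end{equation}
By \eqref{split} and \eqref{Z}, the walls contribute at most $C(1+\kappa\xi)\le C_0$ to $\pat u(x)-\pat u(y)$. Hence \eqref{bQ} gives
\begin{equation}\label{break}
Q(x)-Q(y)\le\kappa|b(x)-b(y)|+C_0,
\end{equation}
with $C_0$ independent of $A$ and $\gamma$. We will contradict \eqref{break} for large $A$. Every estimate at $x$ has a counterpart at $y$. It is obtained by considering $f(-\,\cdot)$ at the points $(-y,-x)$, which exchanges $M_+$ with $M_-$ and replaces $Q(x)$ by $-Q(y)$.

\medskip\noindent\emph{Step 1: a small exponent.} Take $\gamma=\alpha\le1/2$. In this step $C$ depends only on $M_\pm$. We choose $\epsilon_0,\lambda$ as in Lemma \ref{lell} for both orderings of the pair, and assume $\alpha(M_++M_-)\le\epsilon_0$. Define
$$
q(\eta)=\begin{cases}u(x+\eta)-\kappa\eta,&|\eta|\le\xi,\\ \min\{u(x+\eta),P\},&|\eta|>\xi,\end{cases}
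\qquad\nu(\eta)=\int_0^1q(\sigma\eta)\,d\sigma .
$$
By \eqref{touch} and concavity, $-M_--\epsilon_0\le q\le P$. Also $q=P+O(\eta^2)$ near $0$. Lemma \ref{lell}, applied on each half-line, yields
\begin{equation}\label{Dx}
\int_\RR\frac{F(P,\nu)}{\eta^2}\,d\eta\ge\lambda D_x,\qquad D_x:=\int_\RR\frac{P-\nu}{\eta^2}\,d\eta=\frac12\int_\RR\frac{P-q}{\eta^2}\,d\eta .
\end{equation}
We compare the first integral with $Q(x)$. For $|\eta|\le\xi$ we have $\mu-\nu=\kappa\eta/2$, so
$$
\Big|F(P,\mu)-F(P,\nu)-\partial_\mu F(P,P)\frac{\kappa\eta}2\Big|\le C\kappa|\eta|\big(P-\nu+\kappa|\eta|\big).
$$
The linear term does not contribute to the principal value. The error contributes at most $C\kappa\xi(D_x+\kappa)$. For $|\eta|>\xi$, \eqref{touch} and the inequality $(1+r)^\alpha-1\le2\alpha\sqrt r$ give $|\mu-\nu|\le2\alpha\omega(|\eta|/\xi)^{1/2}$, which contributes at most $C\alpha\omega/\xi$. Since $\kappa\xi\le C\alpha$, we obtain
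\begin{equation}\label{Qlow}
Q(x)-Q(y)\ge(\lambda-C\alpha)(D_x+D_y)-C\alpha\,\omega/\xi,
\end{equation}
where $D_y$ is the counterpart of $D_x$.

For $y<z<x$, the nonnegative quantities $u(x)-u(z)-\kappa(x-z)$ and $u(z)-u(y)-\kappa(z-y)$ add up to $(1-\alpha)\omega$. They appear in the last integral of \eqref{Dx}, and in its counterpart, with weights at least $\xi^{-2}$. Thus
\begin{equation}\label{Dlow}
D_x+D_y\ge\frac{\omega}{4\xi}.
\end{equation}

The part of $b(x)$ with $|\eta|\le\xi$ is bounded by $\int_{|\eta|\le\xi}|\mu-P|\,|\eta|^{-1}d\eta\le\xi(D_x+\kappa)$, and likewise at $y$. For $|\eta|>\xi$ we use
\begin{equation}\label{mudiff}
\mu(x,\eta)-\mu(y,\eta)=\frac1\eta\int_y^x\delta_\eta u(z)\,dz,
\end{equation}
which is at most $C\xi/|\eta|$ in absolute value. It follows that
$$
\kappa|b(x)-b(y)|\le C\alpha\,(D_x+D_y+\omega/\xi).
$$
Fix $\alpha$ small. Together with \eqref{break}, \eqref{Qlow} and \eqref{Dlow}, this gives $\lambda\omega/(8\xi)\le C_0$, which is false for large $A$. Hence $[u]_\alpha$ is bounded on $[t_0,T^*)$.

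\medskip\noindent\emph{Step 2: the exponent $\beta=3/4$.} The constants may now depend on the bound from Step 1, but not on the new $A$. Splitting the integral defining $b$ at $|\eta|=|x-y|$ and using \eqref{mudiff}, we find
\begin{equation}\label{bhol}
[b]_{\gamma'}\le C(\gamma')[u]_{\gamma'},\qquad 0<\gamma'<1.
\end{equation}
Take $\gamma=\beta$ in \eqref{break}. Then $\kappa|b(x)-b(y)|\le C\xi^\alpha\omega/\xi$.

For $|\eta|\le\xi$, \eqref{touch} and the strict concavity of $r^\beta$ give $P-\mu=d(\eta)-\kappa\eta/2$ with $d(\eta)\ge\omega\eta^2/(C\xi^2)$. Also $F(P,\mu)=(a_0+O(|\eta|^\alpha))(P-\mu)$, where $a_0=2/(1+P^2)$. For small $\xi$ we conclude that
$$
\PV\int_{|\eta|\le\xi}\frac{F(P,\mu)}{\eta^2}\,d\eta\ge\Big(\frac1C-C\xi^\alpha\Big)\frac\omega\xi,
$$
and the counterpart at $y$ holds as well.

For $|\eta|>\xi$, the points $(u(x),\mu(x,\eta))$ and $(u(y),\mu(y,\eta))$ lie within $C|\eta|^\alpha$ of $(P,P)$, where $\nabla F=a_0(1,-1)$. Their difference is $(\omega,\omega')$ with $|\omega'|\le\omega$. Therefore
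$$
F(u(x),\mu(x,\eta))-F(u(y),\mu(y,\eta))\ge a_0(\omega-\omega')-C\omega|\eta|^\alpha\ge-C\omega|\eta|^\alpha,
$$
and this region contributes at least $-C\xi^\alpha\omega/\xi$ to $Q(x)-Q(y)$. Now \eqref{break} gives $(1/C-C\xi^\alpha)\,\omega/\xi\le C_0$, which is false for large $A$. Hence $[u]_\beta$ is bounded on $[t_0,T^*)$.

\medskip\noindent\emph{Step 3: the energy estimate.} Let $g=\pax^3f$ and
$$
Y=\int_\RR|\eta|^{\beta-2}\|\delta_\eta g\|_{L^2}\,d\eta\le C\|g\|_{H^{1/3}} .
$$
We have
$$
\pax^3\mathcal N[f]=\PV\int_\RR\frac{\delta_\eta\pax g}{\eta(1+\mu^2)}\,d\eta+\int_\RR r\,d\eta,\qquad
|r|\le C\big(|\mu_x\mu_{xxx}|+\mu_{xx}^2+\mu_x^2|\mu_{xx}|+\mu_x^4\big).
$$
The Gagliardo--Nirenberg inequalities in $x$ give
$$
\|\mu_{xx}\|_{L^4}^2\le C\|\mu_x\|_{L^\infty}\|\mu_{xxx}\|_{L^2},\qquad
\|\mu_x\|_{L^6}^3+\|\mu_{xx}\|_{L^3}^{3/2}\le C\|\mu_{xxx}\|_{L^2},
$$
where we used that $\mu$ is bounded. Hence
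$$
\|r\|_{L^2}\le C\|\mu_x\|_{L^\infty}\|\mu_{xxx}\|_{L^2}\le C|\eta|^{\beta-2}\|\delta_\eta g\|_{L^2},
$$
and $\int r\,d\eta$ has $L^2$ norm at most $CY$. An integration by parts in $\eta$ turns the main term into
$$
-b\,\pax g+\PV\int_\RR\frac{\delta_\eta g}{\eta^2}\,k\,d\eta,\qquad
k=\frac1{1+\mu^2}+\frac{2\mu\,(u(x+\eta)-\mu)}{(1+\mu^2)^2}=k_0(x)+O(|\eta|^\beta),
$$
where $k_0=(1+u^2)^{-1}$. The remainder $k-k_0$ again gives a term with $L^2$ norm at most $CY$. By symmetrization,
$$
\int_\RR k_0g\;\PV\int_\RR\frac{\delta_\eta g}{\eta^2}\,d\eta\,dx=-\frac12\iint\frac{\delta_\eta(k_0g)\,\delta_\eta g}{\eta^2}\,d\eta\,dx
\le-\frac1C\|g\|_{\dot H^{1/2}}^2+C\|g\|_{L^2}Y .
$$
The function $b$ is bounded. By \eqref{bhol} and the duality between $\dot B^{\beta-1}_{\infty,\infty}$ and $\dot B^{1-\beta}_{1,1}$,
$$
\Big|\int_\RR b\,\pax(g^2)\,dx\Big|\le C[b]_\beta\int_\RR|\eta|^{\beta-2}\|\delta_\eta(g^2)\|_{L^1}\,d\eta\le C\|g\|_{L^2}Y .
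$$
In the strip there remain the terms $-2f-\im Z-u\re Z$ of \eqref{split}. We integrate $g\,\pax g\re Z$ by parts and bound $\|\pax^2Z\,\pax u\|_{L^2}$ by the $L^4$ interpolation above. By \eqref{Z}, these terms contribute at most $C\|f\|_{H^3}^2$. Altogether, using interpolation and \eqref{L2},
$$
\frac{d}{dt}\|g\|_{L^2}^2\le-\frac1C\|g\|_{\dot H^{1/2}}^2+C\|g\|_{L^2}\|g\|_{H^{1/3}}+C\|f\|_{H^3}^2\le C\big(\|g\|_{L^2}^2+\|f_0\|_{L^2}^2\big).
$$
Gronwall's inequality and (a) show that $T^*=\infty$.
\end{proof}

\begin{rem}
In deep water, Steps 2 and 3 can be replaced by the criterion of \cite{CGSV}, according to which a bounded and uniformly continuous slope prevents singularities.
\end{rem}

\section{Where the two regimes differ}\label{sec3}

We now determine in each regime which slopes cannot increase, and then describe the long time behaviour in the strip.

\subsection{Maximum principles for $\|\pax f\|_{L^\infty}$}

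\subsubsection{The strip}

The angle $\pi/3$ enters through the following inequality.

\begin{lem}\label{ltrig}
Let $0\le\theta\le\pi/3$ and $c=\cos\theta$. For all $\eta\ne0$ and $\delta\in\RR$,
$$
\re\big[e^{3i\theta}K(\eta+i\delta)\big]\le\Lambda(\eta):=\frac{c^3}{4\sinh^2(\eta/2)}+\frac{1-c^3}{4\cosh^2(\eta/2)} .
$$
\end{lem}

\begin{proof}
The $\pi$-periodic function $\cos^2\phi\cos(3\theta-2\phi)$ has derivative $2\cos\phi\sin(3\theta-3\phi)$. Its critical values are $0$ and $\cos^3(\theta+2k\pi/3)$, $k=0,\pm1$. As $\theta\le\pi/3$, it follows that
\begin{equation}\label{trig}
\cos^2\phi\,\cos(3\theta-2\phi)\le c^3\qquad\text{for all }\phi .
\end{equation}
Write $\sinh\frac{\eta+i\delta}2=re^{i\phi}$. Then $r\cos\phi=\sinh\frac\eta2\cos\frac\delta2$ and $r\sin\phi=\cosh\frac\eta2\sin\frac\delta2$, so
$$
\frac1{r^2}=\cos^2\phi\left(\frac1{\sinh^2(\eta/2)}-\frac1{\cosh^2(\eta/2)}\right)+\frac1{\cosh^2(\eta/2)} .
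$$
The quantity to be estimated is $\cos(3\theta-2\phi)/(4r^2)$. Apply \eqref{trig} to the first term and $\cos(3\theta-2\phi)\le1$ to the second.
\end{proof}

\begin{thm}\label{tstrip}
Let $f_0\in H^3(\RR)$ satisfy $\|f_0\|_{L^\infty}\le\pi/2$ and $\|\pax f_0\|_{L^\infty}\le\sqrt3$, and let $f$ solve \eqref{conf}. Then $M(t)=\|\pax f(t)\|_{L^\infty}$ satisfies $D^+M\le-M^3/3$ on $[0,T^*)$. In particular, $M$ is nonincreasing and \eqref{main} holds.
\end{thm}

\begin{proof}
Consider a time at which $0<M\le\sqrt3$ and a point $x$ with $|u(x)|=M$. By symmetry we may assume $u(x)=M$. Write $M=\tan\theta$, $c=\cos\theta$ and $s=\sin\theta$. Since $\pax u(x)=0$, equation \eqref{equ} gives
\begin{equation}\label{atmax}
c\,\pat u(x)=-4s-\lim_{\epsilon\to0}I_\epsilon,\qquad I_\epsilon=\sum_{j=1}^2\int_{|\eta|>\epsilon}c\,\im[\tau^2K(\zeta_j)]\,d\eta .
\end{equation}
We have $c\tau^2=e^{3i\theta}\bar\tau$ and $\bar\tau=\partial_\eta\zeta_j-i(M+f_j')$, where $f_j'$ is evaluated at $x+\eta$. Therefore
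\begin{equation}\label{key}
c\,\im[\tau^2K(\zeta_j)]=-\partial_\eta\im[e^{3i\theta}\Xi(\zeta_j)]-(M+f_j')\re[e^{3i\theta}K(\zeta_j)] .
\end{equation}
The weights $M+f_1'=M+u$ and $M+f_2'=M-u$ are nonnegative, and their sum is $2M$. By Lemma \ref{ltrig},
\begin{equation}\label{Ieps}
I_\epsilon\ge-\sum_{j=1}^2\int_{|\eta|>\epsilon}\partial_\eta\im[e^{3i\theta}\Xi(\zeta_j)]\,d\eta-2M\int_{|\eta|>\epsilon}\Lambda\,d\eta .
\end{equation}
Both terms can be computed. As $\eta\to\pm\infty$, $\Xi(\zeta_j)\to\pm1/2$. The function $\Xi(\zeta_2)$ is continuous at $\eta=0$. Since $\pax u(x)=0$ and $f\in C^{2,1/2}$, we have $\zeta_1=\tau\eta+O(|\eta|^{5/2})$, and thus $\Xi(\zeta_1)=ce^{-i\theta}/\eta+o(1)$ as $\eta\to0$. So the first term in \eqref{Ieps} equals
$$
-2\sin3\theta+\frac{2c\sin2\theta}{\epsilon}+o(1).
$$
For the second one,
$$
\int_{|\eta|>\epsilon}\Lambda\,d\eta=\frac{2c^3}\epsilon+1-2c^3+o(1).
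$$
The singular parts cancel, because $2c\sin2\theta=4Mc^3$. Using $s=Mc$ and $\sin3\theta=s(4c^2-1)$ in \eqref{atmax}, we arrive at
$$
c\,\pat u(x)\le-4s+2\sin3\theta+2M(1-2c^3)=-2M(1-c)(2c^2+2c-1).
$$
Since $1-c=M^2c^2/(1+c)$ and $c\ge1/2$,
$$
\pat u(x)\le-2M^3c\Big(2c-\frac1{1+c}\Big)\le-\frac{M^3}3 .
$$
By \eqref{dini}, $D^+M\le-M^3/3<0$ whenever $0<M\le\sqrt3$. If $M$ vanishes at some time, then $f\equiv0$ from then on. As $M$ is continuous, it never exceeds $\sqrt3$, and \eqref{main} follows by integration.
\end{proof}

\begin{rem}
The same computation applies on the half-plane, with $f_2=-f$, $\Xi=1/\zeta$, $K=1/\zeta^2$, $\Lambda=c^3/\eta^2$ and no local terms. There the right-hand side of \eqref{Ieps} tends to $0$. The inequality remains strict in the limit, because $\eta^2\re[e^{3i\theta}\zeta_j^{-2}]\to\cos3\theta<c^3$ as $|\eta|\to\infty$. So, for $H^3$ perturbations of a constant, the bound $3/10$ of \cite{Z2} improves to $\sqrt3$. The result in \cite{Z2} also allows other behaviours at infinity, which we do not consider.
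\end{rem}

\subsubsection{Optimality of $\sqrt3$}

\begin{thm}\label{tsharp}
For every $M>\sqrt3$ there is $f_0\in C_c^\infty(\RR)$ with $\|f_0\|_{L^\infty}<\pi/2$ and $\|\pax f_0\|_{L^\infty}=M$, such that the solution of \eqref{conf} satisfies $\|\pax f(t)\|_{L^\infty}>M$ for all small $t>0$.
\end{thm}

\begin{proof}
We perturb a wedge resting on the lower wall. Let $\tau=1+iM$. For a function $w\ge0$ with $w(y)=My$ near $y=1$, set
$$
E(w)=\sum_\pm\int_\RR\im\frac{\tau^2}{(y\pm iw(y)-\tau)^2}\,dy .
$$
For $w=M|y|$, the two curves $y\pm iw(y)$ together form the lines $\tau\RR$ and $\bar\tau\RR$. The integrand vanishes on the first line. On the second it is the imaginary part of the derivative of a function that vanishes at infinity. Hence $E(M|y|)=0$.

For $R>1$, let $w_R(y)=\min\{M|y|,\ \sqrt3|y|+(M-\sqrt3)R\}$, which equals $M|y|$ on $[-R,R]$. Subtracting $E(M|y|)$ and substituting $y=R\sigma$, we get
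$$
\lim_{R\to\infty}R\,E(w_R)=4M\int_{|\sigma|>1}\frac{\varphi(w_1(\sigma)/|\sigma|)-\varphi(M)}{\sigma^2}\,d\sigma,\qquad\varphi(r)=\frac{1-r^2}{(1+r^2)^2}.
$$
Here $\sqrt3<w_1(\sigma)/|\sigma|<M$, and $\varphi'(r)=2r(r^2-3)/(1+r^2)^3$ is positive for $r>\sqrt3$. So the limit is negative, and we can fix $R$ with $E(w_R)<0$.

Now let $f^\epsilon(y)=\min\{-\pi/2+\epsilon\,w_R(y/\epsilon),\,0\}$. This function has compact support and Lipschitz constant $M$. For small $\epsilon$ it is affine with slope $M$ near $x=\epsilon$. We evaluate the right-hand side of \eqref{equ} for $f^\epsilon$ at this point. Since $|\im\zeta_j|\le\pi$, we have $|K(\zeta_j)-\zeta_j^{-2}|\le C/(1+\eta^2)$. The truncation at height $0$ only acts where $|y|\ge\pi/(2M)$, and there $|\zeta_j|^{-2}\le Cy^{-2}$. Thus the right-hand side of \eqref{equ} equals
$$
-\epsilon^{-1}E(w_R)+O(1),
$$
which is positive for small $\epsilon$.

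Fix such an $\epsilon$, and let $f_0$ be the convolution of $f^\epsilon$ with a narrow, even, nonnegative mollifier. Then $-\pi/2<f_0\le0$, $\|\pax f_0\|_{L^\infty}=M$, and $f_0=f^\epsilon$ near $x=\epsilon$. By dominated convergence, $\pat u(\epsilon,0)>0$ if the mollifier is narrow enough. Since $u(\epsilon,0)=M$, the theorem follows.
\end{proof}

\subsubsection{The deep water regime}

\begin{thm}\label{tdeep}
Consider equation \eqref{deep}.
\begin{itemize}
\item[(i)] Let $f_0\in H^3(\RR)$ satisfy $-M_-\le\pax f_0\le M_+$ for an admissible pair. Then $\max\pax f(t)$ and $\max(-\pax f(t))$ are nonincreasing, and the solution is global. This applies in particular if $\|\pax f_0\|_{L^\infty}<M_\infty$.
\item[(ii)] Let $M_\pm>0$, and suppose that $H(M_+,M_-,\mu_0)<0$ for some $\mu_0\in(-M_-,M_+)$. Then there is $f_0\in C_c^\infty(\RR)$ with $\max(\pm\pax f_0)=M_\pm$ such that $\max\pax f(t)>M_+$ for all small $t>0$. This applies in particular if $M_+=M_->M_\infty$.
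\end{itemize}
\end{thm}

\begin{proof}
(i) Consider a time at which $f\not\equiv0$ and $-M_-\le u\le M_+$. Let $x$ be a point where $u$ attains its maximum $P>0$. Then $\pax u(x)=0$, and Lemma \ref{lell}(ii) applies to $q(\eta)=u(x\pm\eta)$. By \eqref{bQ},
$$
\pat u(x)=-Q(x)\le-\lambda\int_\RR\frac{P-\mu}{\eta^2}\,d\eta<0 .
$$
The same argument applies to $-f$. By \eqref{dini}, both $\max u$ and $\max(-u)$ have negative Dini derivative as long as $-M_-\le u\le M_+$. Hence these bounds persist and both quantities are nonincreasing. Theorem \ref{treg} gives $T^*=\infty$.

(ii) Necessarily $1+M_+\mu_0<0$, so $\mu_0<0$. Let $\eta_0=(M_++M_-)/(M_-+\mu_0)>1$, and define
$$
q=M_+\ \text{ on }(0,1),\qquad q=-M_-\ \text{ on }(1,\eta_0),\qquad q=\mu_0\ \text{ on }(\eta_0,\infty).
$$
Then $\nu\ge\mu_0$, with equality on $[\eta_0,\infty)$. Apply Lemma \ref{lell}(i) with $P=M_+$ and $N=M_-$. The integrand on the right vanishes on $(0,\eta_0)$ and is negative afterwards. So the odd function with derivative $q(|x|)$ has $Q(0)<0$.

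For $|x|>R$, modify this function so that it returns to zero with slope $M_+$ and then stays at zero. This changes $Q(0)$ by $O(1/R)$. Taking $R$ large and mollifying as in Theorem \ref{tsharp}, we obtain $f_0$ with $u(0,0)=M_+$ and $\pat u(0,0)=-Q(0)>0$.
\end{proof}

\begin{rem}
If $\sqrt3<M<M_\infty$, the datum of Theorem \ref{tsharp} becomes steeper in the strip, while in deep water its slope decreases for all time. Theorems \ref{tsharp} and \ref{tdeep}(ii) concern the maximum principle only. They do not assert that a singularity forms above the thresholds. Note also that \cite{Cam} treats merely Lipschitz data, whereas we assume $f_0\in H^3$.
\end{rem}

\subsection{Global solutions and singularities in the strip}

\begin{thm}\label{tglobal}
Let $f_0\in H^3(\RR)$ satisfy $\|f_0\|_{L^\infty}\le\pi/2$ and $\|\pax f_0\|_{L^\infty}\le\sqrt3$, and let $f$ solve \eqref{conf}.
\begin{itemize}
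\item[(i)] If $\|f_0\|_{L^\infty}<\pi/2$, then $T^*=\infty$, the solution is smooth for $t>0$, and
\begin{equation}\label{decay}
\|\pax f(t)\|_{L^\infty}\le\sqrt{3/2}\;t^{-1/2},\qquad\|f(t)\|_{L^\infty}\le\sqrt{3/2}\;\|f_0\|_{L^2}^{2/3}\,t^{-1/6}.
\end{equation}
\item[(ii)] If $\|f_0\|_{L^\infty}=\pi/2$, then $T^*\le216\,\pi^{-6}\|f_0\|_{L^2}^4$. The slope stays below $\sqrt3$, and $\int_0^{T^*}\|\pax f\|_{C^{1,\gamma}}^4\,dt=\infty$ for every $\gamma\in(0,1]$.
\end{itemize}
\end{thm}

\begin{proof}
In both cases Theorem \ref{tstrip} gives $|\pax f|\le\sqrt3$ and the first inequality in \eqref{decay} for $0<t<T^*$. Comparing $|f|$ with a triangle of height $\|f\|_{L^\infty}$ and slope $\|\pax f\|_{L^\infty}$, we find
$$
\|f\|_{L^\infty}^3\le\tfrac32\,\|\pax f\|_{L^\infty}\|f\|_{L^2}^2 .
$$
Together with \eqref{L2}, this gives the second inequality in \eqref{decay} for $0<t<T^*$.

The pair $(\sqrt3,\sqrt3)$ is admissible, so (i) follows from Theorem \ref{treg}. In case (ii), $\|f(t)\|_{L^\infty}=\pi/2$ for all $t<T^*$ by (b). The second inequality in \eqref{decay} then forces $t\le216\,\pi^{-6}\|f_0\|_{L^2}^4$. The last claim is the blow-up criterion in (b).
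\end{proof}

\begin{rem}
The idea behind (ii), which combines the persistence of contact with bounds on the slope and the potential energy, is due to Zlato\v s \cite{Z2} for the half-plane. The estimate of \cite[Theorem 6]{CGO} gives decay of order $1/\log t$ for nonnegative integrable data of any slope, as long as the solution exists. For slopes up to $\sqrt3$, \eqref{decay} gives an algebraic rate with no assumption on sign or integrability. We do not claim that the exponent $1/6$ is optimal.
\end{rem}

\end{document}
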